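# Missing mirror plane of the faux G center in silicon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single color centers emitting near 1.28 µm in carbon-implanted silicon fall into two families, the G center and the G\* center. The point group of the latter has remained unknown. We derive exact constraints on the emission polarization of point defects in a (001) silicon layer and apply them to published data. If G\* is a single species with no preferred orientation, 14 of the 17 site symmetries allowed by the lattice are excluded, including all those with a mirror plane. Eleven are ruled out by one polarization diagram. The other three would produce the observed orientation statistics with probability about $5\times10^{-6}$ in an unbiased survey, and below 3% under a fourfold selection bias. Only $C_1$, $C_i$ and $C_2$ about a cube axis remain. We also obtain an optimal inequality that certifies, on one defect, that an emitter is not a G center, whatever the occupation of its six configurations.

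---

Individual color centers in silicon provide single photons at telecom wavelengths in a material suited to integrated optics [1,2]. Durand *et al.* showed that the emitters once grouped under the name of G center form two families, G and G\*, which differ in spectrum, lifetime, brightness and polarization [3]. The G center is a C–Si–C complex of symmetry $C_{1h}$, whose central atom hops between six sites [4,5]. No structure has been assigned to G\*, and a 2026 review lists its point group among the open questions [6]. The known fingerprints are empirical, and some are fragile. For instance, the 1% ceiling on the quantum efficiency of G assumes complete excitation at saturation [3], whereas a waveguide estimate of the radiative lifetime, at most 260 ns, points to about 2% or more [7].

Polarization has the advantage of being governed by symmetry. Noncubic centers in cubic crystals were classified by Feofilov and Kaplyanskii [8,9], and their ideas have been used on single defects in other hosts [10,11]. In silicon, the preferred directions of G\* were attributed to different orientations in the lattice [1], and the diagram of G was calculated for equally occupied sites [5]. To our knowledge, the consequences of the G\* data for its point group have not been drawn.

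In this paper, we show that the two families differ in symmetry: under hypotheses stated below, G\* has no mirror plane. We also replace the orientation rule of Ref. [3] by an exact description of the diagrams that a G center can produce. No new experiment or simulation is reported.

We take $x,y,z$ along the cube axes, with $z$ normal to the layer. An emitter is described by the time-averaged tensor $M=\sum_n w_n\,\mathbf d_n\mathbf d_n^{T}$, where the $\mathbf d_n$ are its real transition dipoles and $w_n\ge0$. This applies to the zero-phonon line, and to the sideband in the Condon approximation. The layers are planar and isotropic. The collection optics has rotation and mirror symmetry about the vertical through the emitter. Depth and numerical aperture are arbitrary.

Behind an analyzer along $\mathbf u=(\cos\phi,\sin\phi)$, the signal is $\mathbf u^TJ\mathbf u$, where $J$ is a real symmetric $2\times2$ matrix linear in $M$. Under rotations about $z$, $M$ splits into two scalars, a vector and a traceless in-plane tensor. The matrix $J$ contains only a scalar and a traceless tensor. The vector therefore drops out, and mirror symmetry forces the two traceless parts to be proportional:

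$$
J=A\,M_\parallel+\left(B\,\mathrm{tr}M_\parallel+C\,M_{zz}\right)\mathbb 1 . \tag{1}
$$

Here $M_\parallel$ is the $xy$ block of $M$. We have $A>0$ because the signal is largest with the analyzer along the dipole, and $B,C\ge0$ because intensities are nonnegative. The normalized Stokes parameters follow:

$$
s_1+is_2=\frac{V}{2-V}\,e^{2i\phi_0}
=\frac{A\,(M_{xx}-M_{yy}+2iM_{xy})}{(A+2B)(M_{xx}+M_{yy})+2C\,M_{zz}} , \tag{2}
$$

where $\phi_0$ is the axis of the diagram and $V=1-I_{\min}/I_{\max}$ its visibility. Let $\theta\in[0^\circ,45^\circ]$ be the angle between this axis and the nearest in-plane $\langle100\rangle$ direction. A polarized diagram is called *off-axis* if $0^\circ<\theta<45^\circ$.

We use the following observations, as stated in the text of the cited papers.

- In Ref. [3], all 38 G centers are polarized along $\langle110\rangle$, with a typical visibility of 62%. None of 30 G\* centers is polarized along these axes, and the G\* diagram shown has a visibility of 90%.
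- In Ref. [1], on the same G\* sample, a typical emitter has a contrast close to unity and lies about $10^\circ$ from $[110]$, so that $\theta\simeq35^\circ$. The directions of 29 emitters form four subgroups that avoid $\langle110\rangle$.

The two G\* sets may overlap, so we do not combine them.

We first determine which diagrams a G center can produce. Its six sites carry the three $\langle110\rangle$ dipoles perpendicular to its C–C axis [4,5]. Their weights need not be equal, since strain splits the lines of the different sites [5] and a filter or a resonant laser can then select among them. *For any weights, a G center obeys*

$$
W\equiv|s_1|+|s_2|=\frac{V}{2-V}\,(\cos2\theta+\sin2\theta)\le1 , \tag{3}
$$

*and no stronger condition on a polarization diagram holds for all weights and all collection optics.*

Indeed, every $\langle110\rangle$ dipole satisfies $|d_x^2-d_y^2|+2|d_xd_y|=d_x^2+d_y^2$. The triangle inequality gives

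$$
|M_{xx}-M_{yy}|+2|M_{xy}|\le M_{xx}+M_{yy},
$$

and Eq. (2) then yields Eq. (3). The inequality is convex, so it survives spectral integration and unpolarized background.

For the converse, take $B=C=0$, which describes collection into an on-axis single mode. Give weights $w_z,w_x,w_y$ to the dipoles $[1\bar10]$, $[01\bar1]$, $[\bar101]$ of a $[111]$ center. Then

$$
(s_1,s_2)=\frac{(w_y-w_x,\;-2w_z)}{w_x+w_y+2w_z}. \tag{4}
$$

These points fill the triangle with vertices $(\pm1,0)$ and $(0,-1)$. A $[1\bar11]$ center fills the opposite triangle, so the whole square $W\le1$ is reached.

Equal weights give $V=2/3$ along $\langle110\rangle$, in line with Ref. [5]. However, $(w_x,w_y,w_z)=(2,0,1)$ gives $V=83\%$ at $22.5^\circ$ from $\langle110\rangle$. Orientation alone would label this genuine G center as G\*, and Eq. (3) avoids the error. At $V=90\%$, the inequality is violated for $7.4^\circ<\theta<37.6^\circ$. At $\theta=35^\circ$, it is violated for $V\ge88\%$, and $W$ reaches 1.28 at full contrast. The emitter of Ref. [1] thus cannot be a G center with redistributed site occupations.

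If a perturbation turns the projected dipoles by at most $\gamma\le22.5^\circ$, the same proof gives $W\le\cos2\gamma+\sin2\gamma$. A violation of Eq. (3) therefore also sets a minimum rotation of the dipoles.

We now turn to the point group $H$ of an unknown emitter. Site symmetries in the diamond lattice are subgroups of $T_d$ or $D_{3d}$ [12]. There are 17 types when twofold axes along $\langle100\rangle$ and $\langle110\rangle$ are distinguished. We assume that above-gap pumping selects no direction, so that $M$ is invariant under $H$. We also assume that $M$ rotates rigidly with the defect, which is automatic for a single dipole.

The 48 cubic operations form three sets of 16, according to which cube axis of the defect is brought along $\pm z$. Within a set, the diagrams differ by a symmetry of the square, which preserves $\theta$. A species therefore has three *orientation classes*, equally abundant in the absence of preferred orientation. By Eq. (2), the class with axis $k$ vertical has

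$$
\tan2\theta=\frac{2|M_{ij}|}{|M_{ii}-M_{jj}|},\qquad \{i,j,k\}=\{x,y,z\}. \tag{5}
$$

*The three angles of any species are those of Table I.*

**Table I.** Polarization angles allowed by each site symmetry. An entry $0^\circ$ or $45^\circ$ includes the possibility that the class is unpolarized or dark.

| Point group | Constraint on $M$ in a suitable cubic frame | Angles of the three classes |
|---|---|---|
| $C_3,\ S_6,\ C_{3v},\ D_3,\ D_{3d},\ T,\ T_d$ | $M_{xx}=M_{yy}=M_{zz}$ | $45^\circ,45^\circ,45^\circ$ |
| $S_4,\ D_{2d},\ D_2$ | $M$ diagonal | $0^\circ,0^\circ,0^\circ$ |
| $C_{2v}$ | $M_{xx}=M_{yy}$, $M_{xz}=M_{yz}=0$ | $45^\circ,0^\circ,0^\circ$ |
| $C_{1h},\ C_2\langle110\rangle,\ C_{2h}$ | $M_{xx}=M_{yy}$, $M_{xz}=M_{yz}$ | $45^\circ,\theta,\theta$ |
| $C_2\langle100\rangle$ | $M_{xz}=M_{yz}=0$ | $\theta,0^\circ,0^\circ$ |
| $C_1,\ C_i$ | none | $\theta_1,\theta_2,\theta_3$ |

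To prove this, note that $M$ is even under inversion. Each improper operation can be replaced by its product with inversion, which leaves a group of proper rotations of the cube.

- A threefold rotation permutes the cube axes cyclically and equalizes the diagonal of $M$. This gives the first row.
- A fourfold rotation makes $M$ uniaxial about a cube axis, hence diagonal. This gives $S_4$ and $D_{2d}$.
- Otherwise all nontrivial rotations are twofold, and there are three, one or none of them. Three such axes are mutually orthogonal and are principal axes of $M$. They are either the three cube axes ($D_2$) or one cube axis and two face diagonals ($C_{2v}$).
- A single axis along $[1\bar10]$ acts as $(x,y,z)\to(-y,-x,-z)$ and gives the fourth row. A single axis along $[001]$ gives the fifth. With no axis, $M$ is unconstrained.

Equation (5) then yields the last column. As a check, the hopping G center has an average threefold axis and belongs to the first row, in agreement with its 38 diagrams.

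Suppose that G\* is one species. The first three rows allow no off-axis diagram, so the emitter at $\theta\simeq35^\circ$ excludes their eleven groups without any statistics.

The fourth row requires a class polarized along $\langle110\rangle$, and we must ask whether this class could be too dim to be found. A fully polarized off-axis diagram implies $M_{xx}M_{zz}=M_{xz}^2\neq0$. The vectors $(M_{zz},0,-M_{xz})$ and $(0,M_{zz},-M_{xz})$ then annul the quadratic form of $M$. Since $M$ is positive semidefinite, both lie in its kernel. The emitter is thus a single dipole of the form $(u,u,v)$.

The squared in-plane dipole is $u^2+v^2$ for the off-axis classes and $2u^2$ for the $\langle110\rangle$ class. Their ratio is

$$
\frac{2u^2}{u^2+v^2}=2\cos^2\theta\quad\text{or}\quad2\sin^2\theta , \tag{6}
$$

according to whether $|u|$ or $|v|$ is larger. At $\theta=35^\circ$ it equals 1.34 or 0.66. The missing class would be fully polarized, with at least about two thirds of the in-plane dipole strength of the observed ones.

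Let $r$ be the probability that a defect of this class enters the survey, divided by the same probability for an off-axis defect. Let $q$ be the probability that it is then recorded along $\langle110\rangle$, which allows for angular errors and random local strain. Among $N$ independently sampled defects, none is recorded along $\langle110\rangle$ with probability at most

$$
P_0=\left(1-\frac{q\,r}{2+r}\right)^{N}. \tag{7}
$$

For $N=30$ and $q=r=1$, we find $P_0=5.2\times10^{-6}$. With $q=1$, the value is $1.2\times10^{-3}$ for $r=1/2$ and $0.029$ for $r=1/4$. With $r=1$, it stays below 0.05 down to $q=0.3$.

Such strong biases are implausible. A survey of this sample found emitters saturating at 8 and 9 kcounts/s, against 16 kcounts/s for G\* [2]. The 38 G diagrams show that polarization along $\langle110\rangle$ is recorded correctly. Moreover, biaxial wafer strain, planar interfaces and vertical electric fields preserve the vertical $\{110\}$ planes, so they cannot turn the diagram of a defect that has such a mirror. We therefore reject the fourth row and obtain

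$$
H(\mathrm G^*)\in\{\,C_1,\ C_i,\ C_2\langle100\rangle\,\}. \tag{8}
$$

Here $H$ is the symmetry of the emitter together with any permanent local perturbation strong enough to move its dipole off the axes. A symmetric core that is strongly distorted by its neighbors counts as a defect of low symmetry.

The group $C_2\langle100\rangle$ would place two thirds of the defects along $\langle100\rangle$ and allow only one off-axis value of $\theta$. It is disfavored if the four subgroups of Ref. [1] are read as disjoint arcs within $180^\circ$. By symmetry, two arcs then lie between $[110]$ and $[1\bar10]$. Reflection about the intervening cube axis must exchange them, so neither contains that axis, and G\* would be triclinic. Since this last step rests on a verbal description of the histogram, we keep $C_2\langle100\rangle$ in Eq. (8).

The wide spread of G\* wavelengths [3] makes it useful to drop the assumption of a single species. Consider an unbiased survey of any mixture of single-dipole emitters, with expected fractions $p_{110}$ and $p_{100}$ along the two sets of axes. By Table I, off-axis emitters of the fourteen excluded groups make up at most $2p_{110}$. Zero events out of 30 give $p_{110}<0.096$ at 95% confidence, so they represent less than 20% of the survey.

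Off-axis emitters of symmetry $C_2\langle100\rangle$ likewise make up at most $p_{100}/2$. Subtracting both contributions from the off-axis fraction $1-p_{110}-p_{100}$ bounds the triclinic fraction:

$$
f_{\rm tri}\ge1-3p_{110}-\tfrac32\,p_{100}. \tag{9}
$$

When the right side is nonnegative, equality is reached by mixing species from the last three rows.

The same statistics can give the dipole in three dimensions. If its components have magnitudes $a\ge b\ge c$, the three classes have $\tan\theta_1=b/a$, $\tan\theta_2=c/a$ and $\tan\theta_3=c/b$. Hence

$$
\tan\theta_2=\tan\theta_1\tan\theta_3,\qquad \mathbf d\propto(1,\tan\theta_1,\tan\theta_2), \tag{10}
$$

up to cubic operations. Class 1 is recognized by its largest in-plane dipole. Three measured angles thus fix $\mathbf d$ and leave one consistency check.

Equation (10) offers a test of a link between the two families. Suppose that G\* were a G-like rotor locked between its usual sites, with a dipole still perpendicular to $\langle111\rangle$. Then $a=b+c$, so $\tan\theta_1+\tan\theta_2=1$ and $\tan\theta_2\le1/2$. The observed $35^\circ$ must be $\theta_1$ or $\theta_3$. The angles from $\langle110\rangle$ are then approximately $(10^\circ,22^\circ,28^\circ)$ or $(10^\circ,15^\circ,23^\circ)$. Both sets give twelve directions gathered in four groups. This is a prediction to be tested, and it does not explain why G\* lacks the E-line [3].

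In conclusion, published polarization data reduce the possible symmetries of the G\* center from seventeen to three, none of which contains a mirror plane. The argument assumes one species with equally abundant orientations. It tolerates the biases quantified in Eq. (7), and extends to mixtures in the weaker form given above. Independently of these statistical assumptions, a single diagram with $W>1$ excludes a G center with any site occupations, and this criterion is optimal.

The atomic structure of G\* is not determined here, but the search for it is narrowed. Equation (8) eliminates every charge state or isomer of the carbon pair that keeps a mirror plane, including its two known bistable forms [13]. Candidates from *ab initio* calculations can be screened by their symmetry and by Eq. (10). A finer orientation histogram would decide between $C_2$ and triclinic symmetry, and a linear Stark shift of a single G\* line would exclude $C_i$.

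---

[1] W. Redjem *et al.*, Nat. Electron. **3**, 738 (2020). Values are quoted from arXiv:2001.02136, where G\* is still called G.

[2] A. Durand *et al.*, Phys. Rev. Lett. **126**, 083602 (2021), Table I, where G\* is still called G.

[3] A. Durand *et al.*, *Genuine and faux single G centers in carbon-implanted silicon*, arXiv:2402.07705 (2024).

[4] P. Udvarhelyi, B. Somogyi, G. Thiering, and A. Gali, Phys. Rev. Lett. **127**, 196402 (2021).

[5] A. Durand *et al.*, *Hopping of the center-of-mass of single G centers in silicon-on-insulator*, arXiv:2404.15069 (2024).

[6] K. Sandholzer *et al.*, *Single-photon emitters and spin-photon interfaces in silicon*, arXiv:2603.02201 (2026).

[7] L. Komza *et al.*, *Indistinguishable photons from an artificial atom in silicon photonics*, arXiv:2211.09305 (2022).

[8] P. P. Feofilov and A. A. Kaplyanskii, Sov. Phys. Usp. **5**, 79 (1962).

[9] A. A. Kaplyanskii, J. Phys. Colloques **28**, C4-39 (1967).

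[10] L. J. Rogers *et al.*, *Electronic structure of the negatively-charged silicon-vacancy center in diamond*, arXiv:1310.3131 (2013).

[11] N. R. Jungwirth, H.-S. Chang, M. Jiang, and G. D. Fuchs, *Polarization spectroscopy of defect-based single photon sources in ZnO*, arXiv:1510.06349 (2015).

[12] *International Tables for Crystallography*, Vol. A, space group No. 227.

[13] L. W. Song, X. D. Zhan, B. W. Benson, and G. D. Watkins, Phys. Rev. B **42**, 5765 (1990).
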